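\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Zeta-functions of root systems at odd integers]{Zeta-functions of root systems at odd integers and the motivic Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten's volume formula evaluates the Witten zeta-function of a simple Lie algebra at positive even integers. We study the odd integers $k\geq3$. We prove that the motivic values at these points, for all simple Lie algebras other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, are algebraically independent, even over the algebra generated by $\pi$ and the classical polylogarithms at roots of unity. Hence Grothendieck's period conjecture implies that the formulas of Witten and Tornheim account for all algebraic relations among Witten zeta values at integers $k\geq2$. The main tool is a geometric formula for the action of Galois derivations of small degree on lattice sums over rational cones. For a root system it becomes a sum over the maximal parabolic subsystems.
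\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the positive integers, $\overline{\Q}$ for the algebraic numbers in $\C$, and $\mu_\infty$ for the roots of unity.

Let $\Delta$ be an irreducible reduced root system of rank $r$, with Weyl group $W$, positive roots $\Delta_+$ and fundamental weights $\lambda_1,\ldots,\lambda_r$, numbered as in \cite{Bou}. Put $P=\bigoplus\Z\lambda_i$, $P_{++}=\bigoplus\N\lambda_i$ and $\rho=\sum\lambda_i$. Komori, Matsumoto and Tsumura \cite{KMTLondon,KMT} study the zeta-function
\begin{equation}
\zeta_r(\mathbf s;\Delta)=\sum_{\lambda\in P_{++}}\prod_{\alpha\in\Delta_+}\langle\alpha^\vee,\lambda\rangle^{-s_\alpha}.
\end{equation}
Let $\mathfrak g$ be the corresponding Lie algebra. By Weyl's dimension formula, the value at $\mathbf s=(k,\ldots,k)$ is a positive rational multiple of the Witten zeta value $\zeta_W(k;\mathfrak g)=\sum_V(\dim V)^{-k}$, where $V$ runs over the finite-dimensional irreducible representations.

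For even $k$, Witten's volume formula \cite{Witten,Zagier} gives
\begin{equation}\label{witten}
\zeta_W(k;\mathfrak g)\in\Q\,\pi^{k|\Delta_+|}.
\end{equation}
The rational factor is computed in \cite{Szenes} and \cite{KMTLondon}.

Much less is known for odd $k$. For $\mathfrak{sl}_2$ the value is $\zeta(k)$, and for $\mathfrak{sl}_3$ Tornheim \cite{Tornheim} showed that it is a polynomial in Riemann zeta values. Expressions by multiple zeta values and Euler sums were given for $\mathfrak{sl}_4$ in \cite{ZZ} and for $\mathfrak{so}_5$ in \cite{Zhao}. By a theorem of Terasoma \cite{Terasoma}, all the values are combinations of cyclotomic multiple zeta values. Such expressions do not tell whether a simpler one exists.

The paper \cite{KMT} shows where the argument for even $k$ stops. For each $I\subset\{1,\ldots,r\}$ it reduces a signed sum of zeta-functions to a sum of dimension $|I|$. At $(k,\ldots,k)$ with $k$ odd, the signs add up to the value $W^I(-1)$ of a Poincar\'e polynomial. This value is zero for $I=\emptyset$, and in many types, including $B_r$ and $C_r$, it is zero for every proper subset $I$. Is this a weakness of the method, or is there really no odd counterpart of \eqref{witten}?

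For real numbers a negative answer is out of reach, since even the irrationality of $\zeta(3)/\pi^3$ is open. In the present paper we answer the question for motivic periods. \emph{Outside the types $A_1$ and $A_2$, the motivic Witten zeta values at odd integers $k\geq3$ are algebraically independent over the algebra generated by $\pi$ and the classical polylogarithms at roots of unity} (Theorem \ref{thm:indep}). In particular none of them is a polynomial in motivic zeta and Dirichlet $L$-values. The theorem is unconditional; its consequence for real numbers (Corollary \ref{cor:real}) assumes the period conjecture. The point $k=1$ is not treated.

We use the coproduct of Goncharov \cite{Gon05}, in the infinitesimal form employed by Brown \cite{Brown12}. It is impractical to apply it term by term to an expansion in multiple zeta values, so we prove a formula which acts on the lattice sum itself (Theorem \ref{thm:der}). A related description of the top-depth part of multiple polylogarithms on a torus, through the Steinberg module, is due to Charlton, Radchenko and Rudenko \cite{CRR}. Our formula is restricted to derivations of small degree, but it retains all terms of lower depth and all multiples of $\pi$. This allows us to prove non-vanishing by estimating real series.

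\section{Fundamental formulas}\label{sec2}

We refer to \cite{DG,Gon05,Brown12,Brown17} for motivic periods. Let $\cH$ be the $\overline\Q$-algebra of effective motivic periods of mixed Tate motives over $\Q(\mu_\infty)$, and put $\cH_\C=\C\otimes_{\overline\Q}\cH$. Both are graded integral domains. The algebra $\cH$ contains $(2\pi i)^\m$ and the lifts $I^\m(x_0;x_1,\ldots,x_n;x_{n+1})$ of the iterated integrals of the forms $dz/(z-x_j)$, where $x_j\in\{0\}\cup\mu_\infty$. The \emph{depth} of such an integral is the number of non-zero $x_1,\ldots,x_n$. Grothendieck's period conjecture asserts that $\per\colon\cH\to\C$ is injective.

A linear functional $\sigma$ on the degree $a$ part of the motivic Lie coalgebra defines a derivation of $\cH_\C$. It kills $(2\pi i)^\m$ and sends $I^\m(x_0;x_1,\ldots,x_n;x_{n+1})$ to
\begin{multline}\label{gon}
\sum_{p=0}^{n-a}\sigma\bigl(I^\m(x_p;x_{p+1},\ldots,x_{p+a};x_{p+a+1})\bigr)\\
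\times I^\m(x_0;x_1,\ldots,x_p,x_{p+a+1},\ldots,x_n;x_{n+1}).
\end{multline}
In particular it lowers the depth. For each odd $a\geq3$ we fix $\sigma_a$ such that
\begin{equation}\label{sigma}
\sigma_a(\Li^\m_a(\xi))=\operatorname{Re}\Li_a(\xi)/\zeta(a)\qquad(\xi\in\mu_\infty),
\end{equation}
and denote its derivation by $\partial_a$. Such a choice exists: the $\Li_a^\m(\xi)$ are primitive, so a rational combination of them which vanishes in the Lie coalgebra has its period in $(2\pi i)^a\Q$. \emph{Subscripts of $\partial$ are always odd and at least $3$.}

\begin{definition}
Let $U$ be a finite-dimensional $\Q$-vector space, and $\cC\subset U$ an open polyhedral cone whose closure contains no line. A \emph{cone function} of weight $w$ and type $(N_1,N_2)$ is a function $f=1_\cC\,c\,\varphi$, where
\begin{enumerate}
\item[(i)] $c\colon U\to\C$ is periodic, that is, supported on a lattice and invariant under a sublattice of finite index;
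\item[(ii)] $\varphi$ is a linear combination of products $(\ell_1\cdots\ell_w)^{-1}$ of linear forms positive on $\cC$, and in each product at least $N_j$ factors are not identically zero on any given $j$-dimensional subspace ($j=1,2$).
\end{enumerate}
We take $1\leq N_1<N_2$, and $N_2=\infty$ if $\dim U=1$. We call $f$ \emph{admissible} if $N_1\geq2$.
\end{definition}

Multiplication by a homogeneous polynomial of degree $e<N_1$ gives a cone function of type $(N_1-e,N_2-e)$, as one sees by expressing linear forms through the $\ell_j$.

\begin{theorem}\label{thm:lift}
Let $f$ be a finite sum of admissible cone functions on subspaces of $U$, all supported in one closed polyhedral cone containing no line. There is a canonical element $S^\m(f)\in\cH_\C$ whose period is the absolutely convergent sum $\sum_\lambda f(\lambda)$. It depends linearly on the function $f$, is unchanged by injective linear maps of $U$, and is a combination of iterated integrals of depth at most $\dim U$. It lies in $\cH$ if the cone functions have algebraic coefficients.
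\end{theorem}

For a constant $f$ on $U=0$ we put $S^\m(f)=f$. Given $x,u\in U$ with $u\neq0$, define
\begin{equation}\label{J}
\langle c\rangle_a(x,u)=\frac1{2\zeta(a)}\sum_{\tau\in\Q^\times}\frac{c(x+\tau u)}{|\tau|^a},\qquad
J(x,u)=\langle c\rangle_a(x,u)\,[\tau^{-a}]\varphi(x+\tau u),
\end{equation}
where $[\tau^{-a}]$ is the coefficient in the expansion at $\tau=\infty$. The number $J(x,u)$ is odd in $u$ and is unchanged by positive scaling of $u$. Our basic formula is the following.

\begin{theorem}\label{thm:der}
Let $f=1_\cC\,c\,\varphi$ be admissible of type $(N_1,N_2)$, and let $a\leq N_2-2$. Then
\begin{equation}\label{main}
\partial_aS^\m(f)=\sum_{(\Gamma,u)}S^\m\bigl(1_\Gamma\,J(\cdot,u)\bigr).
\end{equation}
Here $\Gamma$ runs over the relatively open proper faces of $\overline\cC$, and $u$ over the directions pointing from $\Gamma$ into $\cC$. The functions on the right are admissible or constant, and only finitely many are non-zero. In particular $\partial_aS^\m(f)=0$ for $a<N_1$.
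\end{theorem}

We specialize this to root systems. For a $W$-invariant function $f$ on the regular elements of $P\otimes\Q$, we write $S^\m(f)$ for the lift of its restriction to the open fundamental chamber. Suppose this restriction is a sum of admissible cone functions of type $(N_1,N_2)$ whose denominators are coroots.

Fix $i$, and let $\Delta_I$ be the subsystem with $I=\{1,\ldots,r\}\setminus\{i\}$. Its weight lattice is $P/\Z\lambda_i$. Over each $y$ in its open fundamental chamber lies a line with direction $\lambda_i$. Finitely many \emph{break points} $x$ cut this line into intervals, on each of which $f$ has an expression $\sum c\varphi$. Let $J^\pm(x)$ be $J(x,\lambda_i)$, formed with the expression valid at $x\pm\varepsilon\lambda_i$ for small $\varepsilon>0$.

\begin{corollary}\label{cor:W}
For $a\leq N_2-2$ we have
\begin{equation}\label{Wformula}
\partial_aS^\m(f)=\sum_{i=1}^rS^\m(g_i),\qquad g_i(y)=\frac12\sum_x\bigl(J^+(x)-J^-(x)\bigr).
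\end{equation}
\end{corollary}

\begin{proof}
Average \eqref{main} over the $|W|$ chambers. If the coroots vanishing at $u$ have rank less than $r-1$, then $\varphi(x+\tau u)=O(\tau^{-N_2})$ and $J=0$. So only the lines spanned by the orbits $W\lambda_i$ occur, and these orbits list each line twice. Project each face along $u$. The orbit $W\lambda_i$ has $|W|/|W(\Delta_I)|$ elements, and the $|W(\Delta_I)|$ chambers of the quotient contribute equally. This gives \eqref{Wformula}.
\end{proof}

From now on $k\geq3$ is odd, and we put
\[
\varphi_\Delta(\lambda)=\prod_{\alpha\in\Delta_+}\langle\alpha^\vee,\lambda\rangle^{-k},\qquad
Z(\Delta)=Z(\Delta;k)=S^\m(1_P|\varphi_\Delta|).
\]
Thus $Z(\Delta;k)$ is the motivic version of $\zeta_r((k,\ldots,k);\Delta)$. Let $\mathcal D\subset\cH$ be the subalgebra generated by $(2\pi i)^\m$ and all $\Li^\m_n(\xi)$ with $\xi\in\mu_\infty$. It contains the motivic Dirichlet $L$-values.

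\begin{theorem}\label{thm:indep}
The elements $Z(\Delta;k)$, where $k\geq3$ is odd and $\Delta$ runs over
\[
A_r\ (r\geq3),\quad B_r\ (r\geq3),\quad C_r\ (r\geq2),\quad D_r\ (r\geq4),\quad E_6,\ E_7,\ E_8,\ F_4,\ G_2,
\]
are algebraically independent over $\mathcal D$.
\end{theorem}

Since $(2\pi i)^\m,\zeta^\m(3),\zeta^\m(5),\ldots$ are algebraically independent, we obtain the following.

\begin{corollary}\label{cor:real}
Assume that $\per$ is injective. Then $\pi$ and the numbers $\zeta_W(k;\mathfrak g)$, for odd $k\geq3$ and pairwise non-isomorphic simple $\mathfrak g\not\simeq\mathfrak{sl}_3$, are algebraically independent. Hence every algebraic relation among the values $\zeta_W(k;\mathfrak g)$ with $k\geq2$ and $\mathfrak g$ simple follows from the formulas of Witten and Tornheim.
\end{corollary}

In Sections \ref{sec3} and \ref{sec4} we evaluate \eqref{Wformula} for each type, and Section \ref{sec5} contains examples. Theorems \ref{thm:lift} and \ref{thm:der} are proved in Sections \ref{sec6} and \ref{sec7}, which do not use those evaluations. Theorem \ref{thm:indep} is proved in the last section.

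\section{Explicit derivatives (classical types)}\label{sec3}

\begin{definition}
A \emph{chain} of $Z\in\cH$ is a sequence $(a_1,\ldots,a_l)$ with $l\geq2$ and $a_2,\ldots,a_l<a_1$, such that $\partial_aZ=0$ for $a<a_1$ and $\partial_{a_l}\cdots\partial_{a_1}Z\neq0$. It is \emph{minimal} if moreover $\partial_a\partial_{a_1}Z=0$ for $a<a_2$.
\end{definition}

Put $n_i=|\Delta_+|-|\Delta_{I+}|$. Then $\varphi_\Delta$ has degree $-n_ik$ along $\lambda_i$, so the index $i$ contributes to $\partial_aZ(\Delta)$ only if $n_ik\leq a$. The following values are read off from \cite{Bou}. With the remark on polynomial factors in Section \ref{sec2}, they verify the condition $a\leq N_2-2$ in the applications below.

\begin{center}
\begin{tabular}{c|c|c|c}
Type & smallest $n_i$ & other $n_i$ & $N_2/k$\\ \hline
$A_r$ $(r\geq2)$ & $n_1=n_r=r$ & $\geq2r-2$ & $2r-1$\\
$C_2$ & $n_1=n_2=3$ & & $4$\\
$B_r,C_r$ $(r\geq3)$ & $n_1=2r-1$ & $\geq2r$ & $4r-4$\\
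$D_4$ & $n_1=n_3=n_4=6$ & $9$ & $9$\\
$D_r$ $(r\geq5)$ & $n_1=2r-2$ & $\geq2r$ & $4r-6$\\
$E_6$ & $n_1=n_6=16$ & $\geq21$ & $24$\\
$E_7$ & $n_7=27$ & $\geq33$ & $43$\\
$E_8$ & $n_8=57$ & $\geq78$ & $84$\\
$F_4$ & $n_1=n_4=15$ & $20$ & $20$\\
$G_2$ & $n_1=n_2=5$ & & $6$\\ \hline
\end{tabular}
\end{center}

Let $n=n_i$. Let $x_j=x_0+\tau_j\lambda_i$, with $\tau_1\geq\cdots\geq\tau_n$, be the points where the line over $y$ meets the root hyperplanes. For $f=c|\varphi_\Delta|$ with $c$ periodic and $W$-invariant, \eqref{Wformula} reads
\begin{equation}\label{alt}
g_i(y)=\sum_{j=1}^n(-1)^{j-1}\langle c\rangle_a(x_j,\lambda_i)\,[\tau^{-a}]\varphi_\Delta(x_j+\tau\lambda_i).
\end{equation}
The number $\langle1_P\rangle_a(x,\lambda_i)$ equals $1$, $2^a-1$ or $(3^a-1)/2$ according as $x$, $x+\lambda_i/2$ or one of $x\pm\lambda_i/3$ belongs to $P$. We omit the indicator functions of weight lattices from the notation.

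\begin{lemma}\label{rules}
In {\rm(i)--(iii)} let $f=|\varphi_\Delta|$.
\begin{enumerate}
\item[(i)] If $\lambda_i$ is minuscule, $n$ is odd and $a=nk$, then $g_i=\varphi_{\Delta_I}$.
\item[(ii)] If $\lambda_i$ is minuscule, $n$ is even and $a=nk+1$, then $g_i=-nk(\tau_1-\tau_2+\cdots-\tau_n)\varphi_{\Delta_I}$.
\item[(iii)] If $\lambda_i$ is the highest short root, $n=2m+1$ and $a=nk$, then $g_i=2^{-k}\varphi_{\Delta_I}$ if $x_{m+1}\in P$, and $g_i=2^{-k}(1+(-1)^m(2^a-2))\varphi_{\Delta_I}$ otherwise.
\item[(iv)] Let $f=h|\varphi_\Delta|$ with $h$ continuous, piecewise linear and $h(\pm\lambda_i)=0$. If $a=nk-1$ and all break points on lines meeting $P$ lie in $P$, then $g_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii) every $x_j$ lies in $P$, and $\varphi_\Delta(x_j+\tau\lambda_i)=\varphi_{\Delta_I}(y)\prod_l(\tau+\tau_j-\tau_l)^{-k}$. In (iii) exactly one of the $n$ coroots takes the value $2$ at $\lambda_i$, and the others take the value $1$. Its reflection reverses the line, so its point is $x_{m+1}$. In these cases apply \eqref{alt}. In (iv) only the slope of $h\sgn\varphi_\Delta$ enters $J^\pm$. The sum telescopes to the slopes at $\pm\infty$, which vanish.
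\end{proof}

\subsection{$A_r$ Case}
Realize $A_{m-1}$ in $\Q^m/\Q(1,\ldots,1)$. For $0\leq j\leq m$ with $m-j$ even, let $\chi_{m,j}$ be the antisymmetrization of
\[
x_1^0x_2^1\cdots x_j^{j-1}\sgn(x_{j+1}-x_{j+2})\cdots\sgn(x_{m-1}-x_m),
\]
and put $Y_{m,j}=S^\m(\chi_{m,j}\varphi_{A_{m-1}})$. The Pfaffian of $(\sgn(x_p-x_q))$ equals $1$ at decreasing arguments, as in de Bruijn's formula \cite{deBruijn}. So on the chamber $x_1>\cdots>x_m$ the function $\chi_{m,j}$ is a non-zero constant times
\begin{equation}\label{vand}
\sum_{l_1<\cdots<l_j}(-1)^{l_1+\cdots+l_j}\prod_{p<q}(x_{l_p}-x_{l_q}).
\end{equation}
In particular $Y_{m,j}$ is a non-zero multiple of $Z(A_{m-1})$ if $j\leq1$.

\begin{lemma}\label{lemA}
Let $m\geq3$, $j\leq m-2$ and $a_*=(m-1)k+j$. Assume $j\leq2$ or $k\geq7$. Then $\partial_aY_{m,j}=0$ for $a<a_*$, and $\partial_{a_*}Y_{m,j}$ is a non-zero multiple of $Y_{m-1,j+1}$.
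\end{lemma}

\begin{proof}
Each term of \eqref{vand} lowers $\binom j2$ of the exponents from $k$ to $k-1$. If $j\leq2$, then $N_2\geq(2m-3)k-\binom j2\geq a_*+2$, and the order of decay along $\lambda_2,\ldots,\lambda_{m-2}$ is at least $2(m-2)k-\binom j2$. This exceeds $a_*$ except for $(m,j,k)=(4,2,3)$, where equality holds and Lemma \ref{rules}(iv) applies. If $j\geq3$ and $k\geq7$, use the bounds $(2m-3)(k-1)\geq a_*+2$ and $2(m-2)(k-1)>a_*$ instead. Hence only the lines on which a single coordinate $x$ moves contribute.

Call the other coordinates $y_1>\cdots>y_{m-1}$. At $x=y_l$ the function $\chi_{m,j}$ jumps by a fixed non-zero constant times $(-1)^l\chi_{m-2,j}(\hat y_l)$, where $\hat y_l$ is $y$ with $y_l$ omitted. Thus $\partial_aY_{m,j}$ is a non-zero multiple of the lift of
\[
\varphi_{A_{m-2}}(y)\sum_l(-1)^lp(y_l)\chi_{m-2,j}(\hat y_l),\qquad p(x)=[\tau^{-a}]\prod_l(x+\tau-y_l)^{-k}.
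\]
Put $e=a-(m-1)k$. The polynomial $p$ is zero if $e<0$, and otherwise has leading term $(-1)^e\binom{a-1}ex^e$. By antisymmetry, $\sum_l(-1)^ly_l^s\chi_{m-2,j}(\hat y_l)$ is zero for $s<j$ and is $\pm\chi_{m-1,j+1}(y)$ for $s=j$.
\end{proof}

\begin{prop}\label{propA}
Let $r\geq3$, and let $a_1$ be the odd one of $rk$ and $rk+1$. Then $Z(A_r)$ has the minimal chain $(a_1,a_1-(k-1))$. If $r\geq5$ and $k\geq7$, this extends to the chain $(a_1,a_1-(k-1),a_1-2(k-1))$.
\end{prop}

\begin{proof}
For the first assertion we need $Y_{m,2}\neq0$ and $Y_{m,3}\neq0$. On the chamber, $\chi_{m,2}$ is proportional to $h(x)=x_1-x_2+\cdots-x_m>0$, and $\chi_{m,3}$ to $Q_m=\sum_l(-1)^{l-1}x_l^2h(\hat x_l)$. The polynomial $Q_m$ is strictly concave in $x_2$. At $x_2=x_1$ and at $x_2=x_3$ it reduces to $Q_{m-2}$ in the remaining variables. Starting from $Q_1=0$ we obtain $Q_m>0$ for odd $m\geq3$. So both periods are non-zero.

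For $k\geq7$, Lemma \ref{lemA} can be repeated until we reach $Y_{m,m}$ with $m=\lceil(r+1)/2\rceil$. Its period is a non-zero multiple of the Witten volume $\zeta_W(k-1;\mathfrak{sl}_m)$. Hence all intermediate derivatives are non-zero.
\end{proof}

\subsection{$B_r$ and $C_r$ Cases}
Put $\psi_r(x)=\prod_ix_i^{-k}\prod_{i<j}(x_i^2-x_j^2)^{-k}$. Let $Z_r$ and $Z'_r$ be the lifts of its sums over $x_1>\cdots>x_r>0$ in $\Z^r$ and in $(\Z+\frac12)^r$ respectively. Then
\[
Z(C_r)=Z_r,\qquad Z(B_r)=2^{-rk}(Z_r+Z_r').
\]
The substitution $(p,q)\mapsto(p+q,p-q)$ gives $Z_2'=(4^k-1)Z_2$. By \eqref{alt}, for $r\geq3$,
\[
\partial_{(2r-1)k}Z_r=Z_{r-1},\qquad\partial_{(2r-1)k}Z'_r=w_rZ'_{r-1},
\]
where $w_r=1+(-1)^{r-1}(2^{(2r-1)k}-2)\neq0$. By Lemma \ref{rules}(i) and (iii),
\begin{equation}\label{C2}
\partial_{3k}Z_2=\bigl(1+4^{-k}+2^{-k}(1-2^{-k})(3-2^{3k})\bigr)\zeta^\m(k),
\end{equation}
and the coefficient is negative. These derivatives do not separate $B_r$ from $C_r$. We therefore introduce
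\[
Z_r^*=Z_r'-(4^k-1)w_3\cdots w_rZ_r\qquad(r\geq3).
\]
It satisfies $\partial_{5k}Z_3^*=0$ and $\partial_{(2r-1)k}Z_r^*=w_rZ_{r-1}^*$ for $r\geq4$.

\begin{prop}\label{propBC}
The elements $Z_r$ $(r\geq2)$ and $Z_r^*$ $(r\geq3)$ have the respective minimal chains of length $r$
\[
((2r-1)k,\ldots,5k,3k,k),\qquad((2r-1)k,\ldots,7k,5k+2,3k-2,k).
\]
For $r=3$ the second one is $(5k+2,3k-2,k)$.
\end{prop}

\begin{proof}
It remains to examine $\partial_{5k+2}Z_3^*$. By \eqref{alt}, the derivatives $\partial_{5k+2}Z_3$ and $\partial_{5k+2}Z_3'$ are the lifts of
\begin{equation}\label{quad}
\bigl(5k(5k+1)(p^2-q^2)+k\kappa(p^2+q^2)\bigr)\psi_2(p,q)\qquad(p>q>0),
\end{equation}
taken over integers with $\kappa=1$ and over half-integers with $\kappa=2^{5k+2}-1$. This function has type $(3k-2,4k-2)$.

We apply Theorem \ref{thm:der} with $a=3k-2$. Write $A=5k(5k+1)$ and $B=k\kappa$. The coefficients of $\tau^{-a}$ are as follows.
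\begin{center}
\begin{tabular}{c|c||c|c}
$u$ at $(s,s)$ & coefficient & $u$ at $(s,0)$ & coefficient\\ \hline
$(1,0)$ & $(A+B)s^{-k}$ & $(0,1)$ & $(A-B)s^{-k}$\\
$(0,-1)$ & $(B-A)s^{-k}$ & $(1,1)$ & $2B(2s)^{-k}$\\
$(1,-1)$ & $-2B(4s)^{-k}$ & $(-1,1)$ & $2B(2s)^{-k}$
\end{tabular}
\end{center}
Put $z=2^k$ and $v=2^a-1=z^3/4-1$. The two derivatives are $T\zeta^\m(k)$ and $T'\zeta^\m(k)$, where
\begin{align*}
T&=A+k+\frac{2k}z\Bigl(2-\frac1z-\Bigl(1-\frac1z\Bigr)v\Bigr),\\
T'&=(z-1)Av+k(4z^5-1)\Bigl((z-1)(2-v)+\frac2z\Bigl(2v-1+\frac{1-v}z\Bigr)\Bigr).
\end{align*}
The last large bracket equals $-z^4/4+z^3/4+z^2+5z/2-3-6/z+4/z^2$. Since $z\geq8$ and $A\leq kz^3$, we get $T'<-\frac34kz^9$ and $T>-\frac12kz^2$. Also $0<(4^k-1)w_3<z^7$. Hence $T'-(4^k-1)w_3T<0$.
\end{proof}

\subsection{$D_r$ Case}
Let $c_\kappa$ equal $1$ on $\Z^r$ and $\kappa>0$ on $(\Z+\frac12)^r$, and put $X_r(\kappa)=S^\m(c_\kappa|\varphi_{D_r}|)$. Thus $Z(D_r)=X_r(1)$. Let $h(y)$ be twice the alternating sum of the numbers $|y_j|$ arranged in decreasing order. It is positive on the chamber. As in Lemma \ref{rules}(ii),
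\begin{equation}\label{D1}
\partial_{(2r-2)k+1}X_r(\kappa)=-(2r-2)k\,S^\m(c_\kappa h|\varphi_{D_{r-1}}|)\neq0\qquad(r\geq5).
\end{equation}
For $r=4$ and $\kappa=1$ the same holds with an extra factor $3$, by triality.

\begin{prop}\label{propD}
The element $Z(D_4)$ has the minimal chain $(6k+1,3k)$. For $r\geq5$, the element $Z(D_r)$ has the minimal chain $((2r-2)k+1,(2r-4)k-1)$. For $r\geq7$ this chain extends by $(2r-6)k+1$.
\end{prop}

\begin{proof}
Minimality follows from the type of $h|\varphi_{D_{r-1}}|$. Let $r\geq5$ and $b=(2r-4)k-1$. When one coordinate $x$ moves, $h\sgn\varphi_{D_{r-1}}$ has slope $2\sgn x$, so only the break point $x=0$ contributes to $\partial_b$. For $r=5$ the two spin weights contribute nothing, by Lemma \ref{rules}(iv). Therefore
\begin{equation}\label{D2}
\partial_bS^\m(h|\varphi_{D_{r-1}}|)=2X_{r-2}(2^b-1)\neq0.
\end{equation}
For $r\geq7$ apply \eqref{D1} once more.

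Let $r=4$. The two spin weights of $D_3$ contribute equally to $\partial_{3k}$. On the line $y=\eta+\frac s2(1,1,1)$, where $\eta_1>\eta_2>\eta_3$ and $\sum\eta_i=0$, we have
\[
h|\varphi_{D_3}|=\varphi_{A_2}(\eta)\prod_m(s-\eta_m)^{-k}\sum_{(i,j,l)}\sgn(\eta_j-\eta_l)\,|2\eta_i+s|\sgn(s-\eta_i),
\]
summed over the cyclic permutations of $(1,2,3)$. The function $|2\eta_i+s|\sgn(s-\eta_i)$ jumps by $2\sgn(\eta_i)(2\eta_i+s)$ at $s=\eta_i$, and by the opposite amount at $s=-2\eta_i$. Both are lattice points. Moreover the coefficient of $\tau^{-3k}$ in $(2\eta_i+s)\prod_m(s-\eta_m)^{-k}$ at $s=s_0+\tau$ is $2\eta_i+(1-3k)s_0$. Hence
\[
g(\eta)=3(1-3k)(|\eta_1|-|\eta_2|+|\eta_3|)\varphi_{A_2}(\eta)<0.\qedhere
\]
\end{proof}

\section{Explicit derivatives (exceptional types)}\label{sec4}

Several of the series in this section have terms of both signs, and we show that one term dominates. For simply laced $\Delta$ put $e_i=\sum_{\alpha\in\Delta_+}\langle\alpha^\vee,\lambda_i\rangle/\langle\alpha^\vee,\rho\rangle$. The inequality of the arithmetic and geometric means gives
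\begin{equation}\label{amgm}
\varphi_\Delta\Bigl(\sum m_i\lambda_i\Bigr)\leq\varphi_\Delta(\rho)\prod_im_i^{-ke_i}\qquad(m_i\in\N).
\end{equation}
We have $e_i=3/2$ for $A_2$, and $e_i>2$ for $E_6$. For $D_4$ we have $e_1=e_3=e_4=157/60$ and $e_2=83/20$.

\subsection{$E_6$ Case}
\begin{prop}\label{propE6}
The element $Z(E_6)$ has the minimal chain $(16k+1,8k+1)$.
\end{prop}

\begin{proof}
By Lemma \ref{rules}(ii), $\partial_{16k+1}Z(E_6)=-32k\,S^\m(h|\varphi_{D_5}|)$. Here $h(y)$ is the alternating sum of the values at $y$ of the $16$ half-spin weights, in decreasing order. Put $N=8k$. For $a\leq N+1$ only the weight $\lambda_1$ of $D_5$ contributes.

Write $y=(x,z)$ with $z\in P_{++}(D_4)$. To eight numbers $t_1\geq\cdots\geq t_8$ attach the set $\bigcup_j[t_{2j},t_{2j-1}]$. Let $A$, $B$, $E$ be the sets attached to the values at $z$ of the weights of the two half-spin representations and the vector representation of $D_4$. Then $h$ is the measure of the symmetric difference of $A+x/2$ and $B-x/2$. Thus, away from the break points,
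\[
h=|A|+|B|-2q(x),\quad q(x)=|(A+x)\cap B|,\quad\chi:=\sgn\varphi_{D_5}=1-2\cdot1_E(x).
\]
At a break point, $x$ is a sum of an odd number of the $\pm z_j$, so the point lies in $P$. Also $h(\pm\lambda_1)=0$. Hence $\partial_{N-1}$ gives zero by Lemma \ref{rules}(iv).

Now let $a=N+1$. The function $H=\chi h-|A|-|B|$ is piecewise linear with compact support. Let $j_0(x)$ and $j_1(x)$ be the jumps of its value and of its slope. Since $\sum j_1=0$, formula \eqref{Wformula} and integration by parts give
\[
\frac{2g_1(z)}{N\varphi_{D_4}(z)}=-\sum_xj_0x+\frac{N+1}2\sum_xj_1x^2=\int H\,dx+2N\int x\chi q'\,dx.
\]

At $z=\rho=(3,2,1,0)$ all three sets equal $[-3,-2]\cup[-1,1]\cup[2,3]$. The function $q$ is even, is linear between integers, and takes the values $4,1,2,2,0,1,0$ at $0,\ldots,6$. So the right-hand side is $-60-20N$.

For general $z=\sum m_i\lambda_i$ the three sets lie in $[-M,M]$, where $M=3m_1m_2m_3m_4$. We have $|H|\leq8M$ and $|q'|\leq4$, and both vanish outside $[-2M,2M]$. So the right-hand side is at most $32(N+1)M^2$ in absolute value. By \eqref{amgm}, the terms with $z\neq\rho$ contribute at most
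\[
288(N+1)\bigl(\zeta(5.85)^3\zeta(10.45)-1\bigr)<18(N+1)
\]
relative to $\varphi_{D_4}(\rho)$, because $\zeta(5.85)<1.0195$ and $\zeta(10.45)<1.0008$. Hence the period is negative.
\end{proof}

\subsection{$E_7$ and $E_8$ Cases}
By Lemma \ref{rules}(i),
\begin{equation}\label{E7}
\partial_{27k}Z(E_7)=Z(E_6).
\end{equation}

\begin{lemma}\label{parity}
Let $(\Delta,n)$ be $(E_7,27)$ or $(A_3,3)$. Let $\epsilon$ be the character of $P$ of order two which is trivial on the roots. For $e\geq9$ put $c=2^{e-1}+(1-2^{e-1})\epsilon$. Then $\partial_{nk}S^\m(c|\varphi_\Delta|)\neq0$.
\end{lemma}

\begin{proof}
Only $\lambda_7$ contributes for $E_7$, while $\lambda_1$ and $\lambda_3$ contribute equally for $A_3$. Since $\epsilon(\lambda_i)=-1$, formula \eqref{alt} gives
\[
g_i(y)=2^{e-1}(1+\vartheta s(y))\varphi_{\Delta_I}(y),\qquad s(y)=\sum_j(-1)^{j-1}\epsilon(x_j),
\]
where $\vartheta=(1-2^{1-e})(1-2^{1-nk})\in[0.9,1]$.

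At $y=\rho$ the numbers $-\tau_j$ are, up to a shift, the heights of the roots in $\Delta_+\setminus\Delta_{I+}$. The heights of odd multiplicity are $1,2,3,4,9,14,15,16,17$ for $E_7$, and $1,2,3$ for $A_3$. Their parities alternate. So $|s(\rho)|$ is $9$ or $3$, and $|1+\vartheta s(\rho)|$ is at least $7.1$ or $1.7$ respectively.

Both $\zeta(6)^6$ and $\zeta(9/2)^2$ are less than $1.12$. By \eqref{amgm} the other terms contribute at most $0.12(n+1)$ relative to $2^{e-1}\varphi_{\Delta_I}(\rho)$, which is smaller in both cases.
\end{proof}

\begin{prop}\label{propE}
The elements $Z(E_7)$ and $Z(E_8)$ have the minimal chains $(27k,16k+1)$ and $(57k,27k)$. Moreover $Z(D_5)$ has the chain $(8k+1,6k-1,3k)$.
\end{prop}

\begin{proof}
For $E_7$ use \eqref{E7}. By Lemma \ref{rules}(iii), $\partial_{57k}Z(E_8)$ is $2^{-k}$ times the element of Lemma \ref{parity} with $e=57k$. For $D_5$ use \eqref{D2} and Lemma \ref{parity} with $D_3=A_3$ and $e=6k-1$.
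\end{proof}

\subsection{$G_2$ Case}
\begin{prop}\label{propG}
The derivative $\partial_{5k}Z(G_2)$ is a positive multiple of $\zeta^\m(k)$. Thus $(5k,k)$ is a minimal chain of $Z(G_2)$.
\end{prop}

\begin{proof}
The positive coroots are $m$, $n$, $m+n$, $m+2n$, $m+3n$, $2m+3n$. Put $a=5k$. For fixed $n$, Lemma \ref{rules}(iii) gives $(2n)^{-k}$ times $1$ or $2^a-1$, according as $n$ is even or odd. For fixed $m$, the break points are $n=0,-m/3,-m/2,-2m/3,-m$. So \eqref{alt} gives $(18m)^{-k}$ times a number which depends only on $\gcd(m,6)$ and is at least $-3^a$. The total is a multiple of $\zeta^\m(k)$, with period at least $2^{-k}(2^{5k}-1)-(27/2)^k\zeta(3)>0$.
\end{proof}

\subsection{$F_4$ Case}
\begin{prop}\label{propF}
The element $Z(F_4)$ has the chain $(15k,5k+2)$.
\end{prop}

\begin{proof}
Put $a=15k$ and $b=5k+2$. Write the period of $\partial_b\partial_aZ(F_4)$ as $T_4+T_1$, according to the weight used in the first step. Since $q(p^2-q^2)\geq p^2-1$ for $1\leq q\leq p-1$, we have
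\begin{equation}\label{five}
\sum_{p>q\geq1}p^2\psi_2(p,q)\leq6^{-k}\sum_{p\geq2}\frac{216}{p(p-1)^2(p+1)^3}<5\cdot6^{-k}.
\end{equation}

By Lemma \ref{rules}(iii), $\lambda_4$ contributes $2^{-4k}(Z_3+(3-2^a)Z_3')$ to $\partial_aZ(F_4)$. By \eqref{quad} and \eqref{five}, $0<\per\partial_bZ_3<140k^26^{-k}$. The term $(p,q)=(\frac32,\frac12)$ gives $\per\partial_bZ_3'\geq\frac52k(2^b-1)4^k6^{-k}$. Hence
\[
|T_4|\geq2k\cdot2^{a+b-2k}6^{-k}.
\]

For $\lambda_1$ use coordinates in which $P=\{u\in\Z^4\mid\sum u_j\in2\Z\}$, $\lambda_1=(2,0,0,0)$, and the coroots are $\pm u_j$, $\pm u_j\pm u_l$ and $\frac12(\pm u_1\pm\cdots\pm u_4)$. The break points are $u_1=0,\pm u_j,\pm u_2\pm u_3\pm u_4$, and the last eight lie in $P$. So $g_1=2^{-7k}\omega\psi_3$ on $\Z^3$, where $|\omega|\leq8\cdot2^a$. The factor $\omega$ depends only on the parities of $u_2,u_3,u_4$ and on the order of these $15$ points.

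In the second step, on the line $(x,p,q)$, this order changes only at the $17$ integers
\[
x=0,\quad\pm p,\quad\pm q,\quad\pm p\pm q,\quad\pm2p\pm q,\quad\pm p\pm2q
\]
and at the four points $x=(\pm p\pm q)/2$. We have
\[
[\tau^{-b}]\psi_3(x+\tau,p,q)=\Bigl(\tbinom{5k+1}2x^2+k(p^2+q^2)\Bigr)\psi_2(p,q).
\]
The bracket is at most $126k^2p^2$ at the former points and at most $14k^2p^2$ at the latter. By \eqref{Wformula} and \eqref{five},
\[
|T_1|\leq2^{-7k}\cdot8\cdot2^a(17\cdot126+56\cdot2^b)k^2\cdot5\cdot6^{-k}\leq2280k^22^{a+b-7k}6^{-k}.
\]
Thus $|T_1/T_4|\leq1140k\cdot2^{-5k}<1$.
\end{proof}

\section{Examples}\label{sec5}

\begin{example}
Lemma \ref{rules} gives $\partial_{2k+1}Z(A_2)=-4k\zeta^\m(k-1)$. For $k=3$ this agrees with the classical evaluation
\[
\zeta_2((3,3,3);A_2)=20\zeta(9)-12\zeta(2)\zeta(7).
\]
In the next rank we have $\partial_9Z(A_3;3)=2Z(A_2;3)$ and $\partial_7Z(A_3;3)=0$. So $[\partial_7,\partial_9]Z(A_3;3)=-24\zeta^\m(2)$, whereas this commutator kills every polynomial in Riemann zeta values.
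\end{example}

\begin{example}
Corollary \ref{cor:W} also applies when the exponents depend on the root length. In type $G_2$ take
\[
\varphi=m^{-2}n^{-1}(m+n)^{-1}(m+2n)^{-1}(m+3n)^{-2}(2m+3n)^{-2},
\]
which has type $(7,9)$. For $a=7$ only the lines with $m$ fixed contribute. The leading coefficient is $1/(162m^2)$, and the sign changes at $n=0,-m/2,-m$. Hence
\[
\partial_7S^\m(|\varphi|)=\frac1{162}\Bigl(\frac14+\frac34(3-2^7)\Bigr)\zeta^\m(2)=-\frac{187}{324}\zeta^\m(2).
\]
This agrees with the value $-\frac{187}{1944}\pi^2\zeta(7)+\frac{11149}{11664}\zeta(9)$ of the sum, recorded in \cite[Example 7.4]{KMT}.
\end{example}

\begin{example}
By Section \ref{sec3}, the operator $\partial_k\partial_{3k}\cdots\partial_{(2r-1)k}$ kills neither $Z(B_r)$ nor $Z(C_r)$. It kills everything of depth less than $r$. So these values are not $\overline\Q[(2\pi i)^\m]$-linear combinations of lifts of admissible cone functions of dimension less than $r$. The vanishing of all $W^I(-1)$ for these types in \cite[Section 6]{KMT} thus reflects the absence of any such reduction.
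\end{example}

\section{Proof of Theorem \ref{thm:lift}}\label{sec6}

For a combination $\Omega$ of words in $\{0\}\cup\mu_\infty$, consider the function $F(t)=I(0;\Omega;t)$ on $0<t<1$. The functions attached to distinct words are linearly independent over $\C(t)$. So $F$ determines $\Omega$, and we may put $F^\m(1)=I^\m(0;\Omega;1)$.

For $k_i,q_i\in\N$ and $\xi_i\in\mu_\infty$, put $x_i=\xi_i^{-1}t^{-q_i}$ and
\begin{equation}\label{L}
\begin{split}
L(t)&=\sum_{n\in\N^d}\prod_{i=1}^d\frac{(\xi_it^{q_i})^{n_i}}{(n_1+\cdots+n_i)^{k_i}}\\
&=(-1)^dI(0;x_1,0^{k_1-1},\ldots,x_d,0^{k_d-1};1).
\end{split}
\end{equation}
Apply Goncharov's differential formula \cite{Gon01} repeatedly and integrate from $t=0$. The constants of integration vanish, because $x_i\to\infty$. We obtain $L=I(0;\Omega;t)$, where $\Omega$ is an integral combination of words of length $\sum k_i$.

The limit of such an identity at $t=1$ is a confluence relation in the sense of Hirose and Sato, who proved that all these relations hold motivically \cite[Part 2]{HS}. We need the following case. (It is automatic under the hypothesis of Corollary \ref{cor:real}.)

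\begin{lemma}[Hirose--Sato]\label{HS}
If $k_d\geq2$, then
\[
L^\m(1)=(-1)^dI^\m(0;\xi_1^{-1},0^{k_1-1},\ldots,\xi_d^{-1},0^{k_d-1};1).
\]
In particular $L^\m(1)$ is independent of $q_1,\ldots,q_d$.
\end{lemma}

Let $u_1,\ldots,u_d\in U$ be linearly independent. We call a function \emph{nested} if it takes the value $\prod_i\xi_i^{n_i}(n_1+\cdots+n_i)^{-k_i}$ at $\sum n_iu_i$ for $n\in\N^d$, and vanishes elsewhere.

\begin{lemma}\label{nested}
Let $f$ be a cone function of weight $w$ and type $(N_1,N_2)$, and let $\nu$ be a rational linear form positive on $\overline\cC\setminus\{0\}$. Then $f$ is a linear combination of nested functions with
\[
\nu(u_1)=\cdots=\nu(u_d)>0,\qquad\textstyle\sum k_i=w,\qquad k_d\geq N_1.
\]
The lines $\Q u_i$ belong to a finite set independent of $\nu$.
\end{lemma}

\begin{proof}
We use induction on $w$. In each product $(\ell_1\cdots\ell_w)^{-1}$ write $\nu$ as a combination of a basis chosen among the $\ell_j$, and cancel. Separating the resulting products according as their factors span $U^*$ or not, as in \cite{BV}, we get
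\begin{equation}\label{step}
\nu\varphi=\varphi_1+\sum_u\varphi_{u,1}.
\end{equation}
The products in $\varphi_1$ are spanning. Those in $\varphi_{u,1}$ have common kernel $\Q u$, where $\nu(u)\neq0$, and we normalize $\nu(u)=1$. The second sum is empty if $N_1\geq2$.

A line with direction $u$ which meets $\cC$ does so in an interval $(x,\infty)$ or $(x,x')$. Hence
\begin{equation}\label{faces}
1_\cC=\sum_{\Gamma\ \text{lower}}1_{\Gamma+\Q_{>0}u}-\sum_{\Gamma\ \text{upper}}\bigl(1_{\Gamma+\Q_{>0}u}+1_\Gamma\bigr),
\end{equation}
where a proper face is lower or upper according as $u$ or $-u$ points from it into $\cC$. These faces are transversal to $u$. The function $\varphi_{u,1}$ is constant along $u$, and on each such face it defines a cone function of weight $w-1$, or a constant if $\dim U=1$. Also $c(x+n\varepsilon u)$ is a combination of functions $c'(x)\xi^n$ with $c'$ periodic, for a suitable rational $\varepsilon>0$.

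Apply the induction hypothesis to $\varphi_1$ and to the faces. By orthogonality of characters we may replace all $u_i$ by $u_i/M$, and $\varepsilon$ by $\varepsilon/M'$, for any $M,M'\in\N$. So we can arrange $\nu(u_i)=\varepsilon$. Now divide by $\nu$. On $\Gamma+\Q_{>0}u$ this appends the vector $\varepsilon u$ with exponent $1$. In the other terms it raises $k_d$ by one.

Every line which occurs is the intersection of the span of a face with the kernels of some of the $\ell_j$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Choose $\nu$ as in Lemma \ref{nested}, scaled so that all $\nu(u_i)$ are integers, and put
\[
F_\nu(t)=\sum_\lambda f(\lambda)t^{\nu(\lambda)},\qquad S^\m(f)=F_\nu^\m(1).
\]
This makes sense because $F_\nu$ is a combination of functions \eqref{L}. The same decomposition computes $F_{\nu'}$, with $q_i=\nu'(u_i)$, for every suitably scaled $\nu'$ which is positive on the $u_i$. By Lemma \ref{HS}, such a $\nu'$ gives the same element.

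Join any two choices of $\nu$ by a segment. The finite set of lines in Lemma \ref{nested} divides it at finitely many rational points. The decomposition at each of these points, and at each end, applies to the adjacent open intervals. So $S^\m(f)$ is independent of $\nu$.

Linearity and invariance are now clear. The assertions on depth and coefficients follow from the two lemmas. The period is $\lim_{t\to1}F_\nu(t)$. Applying this to the non-negative functions $1_\cC|c|(\ell_1\cdots\ell_w)^{-1}$ shows that the sum converges absolutely, so it equals that limit.
\end{proof}

\section{Proof of Theorem \ref{thm:der}}\label{sec7}

For a word $v$, let $R_v$ delete the suffix $v$ from the words which end in $v$, and kill the other words. We let it act on the functions $I(0;\Omega;t)$. With $\theta=t\,d/dt$ we have
\begin{equation}\label{theta}
\theta F=R_0F+\sum_\xi\frac t{t-\xi}R_\xi F.
\end{equation}
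The key point is that, for generic exponents, \eqref{gon} reduces to deleting suffixes.

\begin{lemma}\label{key}
If $q_1,\ldots,q_d$ in \eqref{L} are pairwise distinct, then
\begin{equation}\label{decon}
\partial_aL^\m(1)=\sum_{|v|=a}\sigma_a\bigl(I^\m(0;v;1)\bigr)\,(R_vL)^\m(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\sum k_i$. Choose $M$ such that $\xi_i\in\mu_M$ and the points $1,x_1,\ldots,x_d$ are distinct for $t\in X=\mathbb G_m\setminus\mu_M$. Let $\mathcal O$ be the affine ring of the motivic fundamental group of $X$ at the unit tangent vector at $0$ \cite{DG}. Its de Rham realization is the space of words. On it $\sigma_a$ acts by \eqref{gon} with $x_0=x_{n+1}=0$, the second factors being read as words.

Modulo products we have $I^\m(x;v;1)=I^\m(x;v;0)+I^\m(0;v;1)$. So it suffices to show that $\sigma_a$ kills $\Omega\in\mathcal O$. We claim that
\begin{equation}\label{loops}
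\int_\gamma\Omega\in(2\pi i)^w\Q\qquad\text{for every loop $\gamma$ at the base point.}
\end{equation}
Other embeddings of $\Q(\mu_M)$ merely replace the $\xi_i$ by conjugates, so \eqref{loops} will hold for all embeddings. Then $\Omega$ defines a morphism $\Q(-w)\to\mathcal O$ of Hodge realizations. This realization is fully faithful on mixed Tate motives over a number field \cite[Proposition 2.14]{DG}. So the morphism is motivic, and $\sigma_a$ kills $\Omega$.

We prove \eqref{loops}. Continue $L$ along $\gamma$. As $t\to+0$ the resulting branch is a polynomial in $\log t$ plus $o(1)$, and $\int_\gamma\Omega$ is its constant term. This branch is the integral \eqref{L} taken along some path from $0$ to $1$ which avoids the $x_i$.

Since the $q_i$ are distinct, circles whose radii are rational powers of $t$ divide the plane into a disc containing $0$ and $1$, and annuli containing one $x_i$ each. Write the path as a product of paths inside these regions, with intermediate end points on the positive real axis. By the composition formula it suffices to show that a subword of length $m$, integrated along one such path, has constant term in $(2\pi i)^m\Q$.

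In the annulus of $x_i$, every form $dz/(z-x_j)$ with $j\neq i$ differs from $dz/z$ or from $0$ by $O(t^\varepsilon)|dz/z|$. After the substitution $z\mapsto t^{-q_i}z$ we are left with a word in the letters $0$ and $\xi_i^{-1}$, \emph{in which $\xi_i^{-1}$ occurs at most once}. The end points are now non-zero rational powers of $t$. Such an integral is a homogeneous polynomial, with rational coefficients, in branches of $\log z$ and $\Li_n(\xi_iz)$ at the end points. By the monodromy and inversion formulas for $\Li_n$, these branches have constant terms in $2\pi i\Q$ and $(2\pi i)^n\Q$ respectively. In the disc only logarithms occur. This proves \eqref{loops}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
Decompose $f$ by Lemma \ref{nested} with respect to some form $\nu_0$. In each nested function the $u_i$ are linearly independent. So a generic rational $\nu$ near $\nu_0$ takes distinct positive values on them, and vanishes on none of the lines in that lemma. Fix such a $\nu$, scaled so that all exponents of $t$ below are integers. Then \eqref{decon} holds for $F=F_\nu$, and we must compute $R_vF$ for $|v|=a$.

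Iterate \eqref{step} with this $\nu$:
\[
\varphi_0=\varphi,\qquad\nu\varphi_{j-1}=\varphi_j+\sum_u\varphi_{u,j}\quad(1\leq j\leq a).
\]
Each product in $\varphi_{u,j}$ arises by deleting $j$ factors, and all its factors vanish at $u$. Hence
\begin{equation}\label{count}
\text{at least $N_2-j\geq a-j+2$ of its factors are non-zero at any $u'\notin\Q u$.}
\end{equation}
We have $\varphi=\nu^{-a}\varphi_a+\sum_{u,j}\nu^{-j}\varphi_{u,j}$. Along a line with direction $u$ which meets $\cC$, the first term and the terms belonging to other directions are $O(\tau^{-a-1})$, by \eqref{count}. Therefore
\begin{equation}\label{coef}
[\tau^{-a}]\varphi(x+\tau u)=\sum_{j=1}^a\binom{a-1}{j-1}(-\nu(x))^{a-j}\varphi_{u,j}(x).
\end{equation}
Directions outside our finite set of lines have $\varphi(x+\tau u)=O(\tau^{-N_2})$, and do not contribute to \eqref{main}.

Let $F_j$ be the series of $1_\cC c\varphi_j$. On the faces in \eqref{faces} write $c(x+\tau u)=\sum_\xi c_{u,\xi}(x)\xi^{-\tau}$ for $\tau\in\Z$. Summing the geometric series in $\tau$ gives
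\begin{gather*}
\theta F_{j-1}=F_j+E_j-\sum_\xi\frac t{t-\xi}E_{j,\xi},\\
E_{j,\xi}=\sum_u\sum_\Gamma\pm\sum_{x\in\Gamma}c_{u,\xi}(x)\varphi_{u,j}(x)t^{\nu(x)}.
\end{gather*}
The sign is $+$ for lower faces and $-$ for upper faces, and $E_j$ comes from the terms $1_\Gamma$ in \eqref{faces}.

By \eqref{count}, $E_j$ and $E_{j,\xi}$ are sums of series of cone functions with $N_1\geq a-j+2$, or constants if $\dim U=1$. By Lemma \ref{nested} their words end in at least $a-j+1$ zeros, or are empty. So for $a-j$ steps $R_0$ acts on them as $\theta$, and each $R_\xi$ acts as zero. Comparing with \eqref{theta}, we find by induction that
\[
R_0^jF=F_j+\sum_{i\leq j}\theta^{j-i}E_i,\qquad R_\xi R_0^{j-1}F=-E_{j,\xi}.
\]
Thus $R_vF=0$ if $v$ has length $a$ and contains two non-zero letters, while
\[
R_vF=-\theta^{a-j}E_{j,\xi}\qquad\text{for }v=(0^{a-j},\xi,0^{j-1}).
\]
For this word the shuffle product gives
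\[
I^\m(0;v;1)=-(-1)^{a-j}\binom{a-1}{j-1}\Li_a^\m(\xi^{-1}),
\]
and the word $0^a$ gives zero. Finally \eqref{sigma} implies
\[
\sum_\xi c_{u,\xi}(x)\,\sigma_a(\Li_a^\m(\xi^{-1}))=\langle c\rangle_a(x,u).
\]

Substitute these formulas into \eqref{decon} and use \eqref{coef}. We see that $\partial_aS^\m(f)=G^\m(1)$, where
\[
G(t)=\sum_u\sum_\Gamma\pm\sum_{x\in\Gamma}J(x,u)t^{\nu(x)}.
\]
By \eqref{count} the functions summed here are admissible or constant. Since $-J(x,u)=J(x,-u)$, this is \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{thm:indep}}

Replace $Z(B_r)$ by $Z_r^*$, which is an invertible linear change of the family. We denote the member $Z_r^*$ by $(B_r^*,k)$ and the others by $(\Delta,k)$.

Suppose there is a non-zero polynomial relation over $\mathcal D$, and take one of least total degree. Then the values $g_Z$ of its partial derivatives are not all zero. Each $\partial_a$ sends the generators of $\mathcal D$ to constants, so every commutator $\partial$ of these derivations kills $\mathcal D$. Hence $\sum_Zg_Z\partial Z=0$.

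Let $a$ be the least first entry of a chain among the $Z$ with $g_Z\neq0$, and let $\mathcal S$ be the set of those $Z$ which attain it. For $b_2,\ldots,b_l<a$ with $l\geq2$, take $\partial=[\partial_{b_l},[\ldots,[\partial_{b_2},\partial_a]\ldots]]$. Only the term in which $\partial_a$ acts first survives, so
\begin{equation}\label{rel}
\sum_{Z\in\mathcal S}g_Z\,\partial_{b_l}\cdots\partial_{b_2}\partial_aZ=0.
\end{equation}
We reach a contradiction by finding a chain of one member of $\mathcal S$ which kills all the others.

The minimal chains of Sections \ref{sec3} and \ref{sec4} are collected below, with $\delta=a_1-a_2$. In the upper part of the table $a_1<3\delta$, and in the lower part $a_1>3\delta$.

\begin{center}
\begin{tabular}{c|c|c|c}
Type & $a=a_1$ & $\delta$ & \\ \hline
$G_2$ & $5k$ & $4k$ & $4a=5\delta$\\
$C_2$ & $3k$ & $2k$ & $2a=3\delta$\\
$C_3$ & $5k$ & $2k$ & $2a=5\delta$\\
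$B_3^*$ & $5k+2$ & $2k+4$ & $2a=5\delta-16$\\
$D_4$ & $6k+1$ & $3k+1$ & $a=2\delta-1$\\
$E_6$ & $16k+1$ & $8k$ & $a=2\delta+1$\\
$E_7$ & $27k$ & $11k-1$ & $11a=27\delta+27$\\
$E_8$ & $57k$ & $30k$ & $10a=19\delta$\\ \hline
$A_r$ $(r\geq3)$ & $rk$ or $rk+1$ & $k-1$ & \\
$C_r$ $(r\geq4)$, $B_r^*$ $(r\geq5)$ & $(2r-1)k$ & $2k$ & $\delta\equiv2\bmod4$\\
$B_4^*$ & $7k$ & $2k-2$ & $\delta\equiv0\bmod4$\\
$D_r$ $(r\geq5)$ & $(2r-2)k+1$ & $2k+2$ & $\delta\equiv0\bmod4$\\ \hline
\end{tabular}
\end{center}

Suppose first that $(F_4,k)\in\mathcal S$, and use its chain $(15k,5k+2)$. It kills the members of types $C_2$ and $G_2$, whose first derivatives are multiples of $\zeta^\m(5k)$ and $\zeta^\m(3k)$. Every other member has $a_2\geq\frac7{17}a>5k+2$, and is killed too. This contradicts \eqref{rel}.

So every member of $\mathcal S$ appears in the table. Let $\mathcal T\subset\mathcal S$ consist of those with the least $a_2$. A chain beginning with $(a,a_2)$ kills $\mathcal S\setminus\mathcal T$, so we may assume $|\mathcal T|\geq2$. All members of $\mathcal T$ have the same pair $(a,\delta)$, and this pair determines $r$ and $k$ within each row.

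\emph{Case 1. $a<3\delta$.} Solving the equations in the last column two at a time, with $k\geq3$ odd, leaves only
\[
\mathcal T=\{(C_3,27),(E_7,5)\}\qquad\text{or}\qquad\mathcal T=\{(B_3^*,113),(E_7,21)\}.
\]
Use the chains $(135,81,27)$ and $(567,337,113)$ of the first members. By \eqref{E7} and Proposition \ref{propE6}, a third entry less than $8k+1$ kills $(E_7,k)$. This applies in both cases.

\emph{Case 2. $a>3\delta$ and $\delta\equiv2\bmod4$.} Then
\[
\mathcal T\subset\{(C_r,k),(B_r^*,k),(A_s,2k+1)\},\qquad s\leq\frac{(2r-1)k}{2k+1}<r.
\]
The chains of Proposition \ref{propBC} have length $r$, so they kill $Z(A_s)$, which has depth at most $s$. The chain of $C_r$ also kills $Z_r^*$, because $\partial_{5k}Z_3^*=0$. Use that chain if $(C_r,k)\in\mathcal T$, and the chain of $B_r^*$ otherwise.

\emph{Case 3. $a>3\delta$, $\delta\equiv0\bmod4$ and $(B_4^*,k)\in\mathcal T$.} A member of type $A$ requires that $2k-1$ divide $7k$ or $7k-1$. This forces $k=3$ and gives $(A_4,5)$. A member of type $D$ requires that $k-2\geq3$ divide $7k-1$. This forces $k=15$ and gives $(D_5,13)$.

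In the first case use the chain $(21,17,7)$ of $(B_4^*,3)$. It kills $(A_4,5)$, whose second derivative is a multiple of $Y_{3,3}$, with $N_1=8$. In the second case use the chain $(105,77,39)$ of $(D_5,13)$. It kills $(B_4^*,15)$, whose second derivative has $N_1=43$.

\emph{Case 4.} The only remaining possibility is
\[
\mathcal T=\{(D_r,k),(A_s,2k+3)\}.
\]
Here $s=3$ would give $k\mid8$, which is impossible.

If $s\geq5$, then $r\geq7$, and we use the chain of length three in Proposition \ref{propA}. Its third entry is $a-2\delta=(2r-6)k-3$. It kills $(D_r,k)$, because the element \eqref{D2} has $N_1=(2r-6)k$.

If $s=4$, then $(r-5)k=6$, so $\mathcal T=\{(D_7,3),(A_4,9)\}$. The chain $(37,29,25)$ of Proposition \ref{propD} has total degree $91$. It kills $Z(A_4;9)$, which has weight $90$.

In every case \eqref{rel} has exactly one non-zero term. This is impossible in the integral domain $\cH_\C$, and Theorem \ref{thm:indep} follows. \qed

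\end{document}
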